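\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hahn}[1]{{#1}(\!(\RR)\!)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\title[Addition from multiplication]{Is addition determined by multiplication alone?\\
Infinite-dimensional division rings and simple Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16K40; 16U60; 16P40; 16S32; 16R50; 16B70}
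\keywords{Division ring; multiplicative group; simple Noetherian domain; Weyl algebra; unique addition; brachymorphism}

\begin{document}

\begin{abstract}
The classical criteria for a multiplicative bijection between rings to be additive rely on zero divisors. We determine all such bijections for two large classes of domains.
\begin{itemize}
\item
Let $D$ be a division ring of characteristic zero whose center is uncountable, and which is infinite-dimensional but countably generated over that center. Every isomorphism from the multiplicative group of a division ring onto~$D^\times$ is the product of a central character with either a ring isomorphism or the pointwise inverse of an anti-isomorphism. This covers the complex Weyl skew fields, the complex free skew fields of finite rank, and the fraction rings of all finitely generated complex Ore domains without polynomial identity.
\item
Let $R$ be a simple left Noetherian domain, with arbitrary center, that is not a division ring. Every multiplicative bijection from a ring onto~$R$ is the product of a central character with a ring isomorphism. Thus the multiplicative monoid of~$R$ determines~$R$.
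\end{itemize}
We also answer a question of Wehrung: on a Weyl algebra over any commutative ring, every multiplicative map that preserves $x\mapsto1+x$ is additive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

Wehrung~\cite{Weh} asks whether the addition of a ring can be recovered from its multiplication and the successor function $x\mapsto1+x$. For division rings this is immediate, since $x+y=x(1+x^{-1}y)$. For the Weyl algebra in characteristic zero he leaves it open. We settle the latter case, but our main purpose is to show that in many noncommutative domains \emph{the successor can be dispensed with}.

\subsection{The problem}
All rings are associative and unital. Let $f\colon S\to R$ be an isomorphism between the multiplicative monoids of two domains. How far can~$f$ be from a ring isomorphism?

In the commutative case it can be very far. By unique factorization, $\CC[x]$ and $\CC[x,y]$ have isomorphic multiplicative monoids, and so do their fields of fractions. Two sources of non-additive maps persist in the noncommutative case. First, one can multiply by a central character, as in the automorphism $x\mapsto(-1)^{\deg x}x$ of the multiplicative monoid of a Weyl algebra. Second, for a division ring~$D$, the map $x\mapsto x^{-1}$ is an isomorphism $(D^{\op})^\times\to D^\times$. The problem is to decide whether there is anything else.

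\subsection{Background}
The additivity of multiplicative bijections is the subject of Rickart~\cite{Rick}, Johnson~\cite{John}, Martindale~\cite{Mart}, Stephenson~\cite{Ste}, and Mikhalev~\cite{Mikh}; see Arzhantsev~\cite{Arz} for a recent account. Their sufficient conditions come from idempotents or other zero divisors, and are unavailable in a domain.

The multiplicative group of a division ring is $\mathrm{GL}_1(D)$. The classical determination of the isomorphisms of $\mathrm{GL}_n(D)$ (see Dieudonn\'e~\cite{Dieu}) uses noncentral involutions and transvections, and there are none for $n=1$. The theory of abstract homomorphisms of algebraic groups (Borel and Tits~\cite{BoTi}; see Weisfeiler's survey~\cite{Weis}) requires finite dimension over a field. The structure of~$D^\times$ is surveyed by Hazrat, Mahdavi-Hezavehi, and Motiee~\cite{HMM}. We know of no earlier result showing that an infinite-dimensional division ring, or a Weyl algebra, is determined by its multiplication.

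\subsection{Results and methods}
Our main result is Theorem~\ref{T:Div}. \emph{Let $D$ be a division ring of characteristic zero, infinite-dimensional and countably generated over its center~$K$, with~$K$ uncountable. Then every isomorphism $f\colon E^\times\to D^\times$, with~$E$ any division ring, has the form $x\mapsto\chi(x)\varphi(x)$ for a ring isomorphism~$\varphi$, or $x\mapsto\chi(x)\varphi(x)^{-1}$ for a ring anti-isomorphism~$\varphi$, where~$\chi$ is a character with values in~$K^\times$.} Nothing is assumed about~$E$, and no continuity is assumed about~$f$.

The proof differentiates~$f$. Uncountability provides one line of~$E$ along which~$f$ has a tangent vector (Section~\ref{S:Inf}). Commutation relations spread that vector to all lines of a countable elementary substructure, and produce an additive map that commutes with conjugation (Section~\ref{S:Diff}). This map transports an identity between inner automorphisms from~$E$ to~$D$. The identity then forces~$f$, or its pointwise inverse, to preserve lines (Section~\ref{S:Div}).

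Our second result, Theorem~\ref{T:Simple}, has no restriction on the center. \emph{Every multiplicative bijection from a ring onto a simple left Noetherian domain that is not a division ring is a ring isomorphism times a central character.} Here linear dependence over the center is even first-order definable from multiplication (Proposition~\ref{P:Formula}). We obtain an infinite domain with unique addition (Example~\ref{Ex:UA}). Section~\ref{S:Weyl} answers Wehrung's question on Weyl algebras.

Several ingredients have known sources. Commutation between a sum and its terms, as in~\eqref{Eq:Veblen}, is basic to Segev's work on finite quotients of~$D^\times$~\cite{Seg}. Reading a sign from the image of a square, as in Proposition~\ref{P:Sign}, is familiar from the theory of Lie maps (Bre\v{s}ar~\cite{Bre}). Lemma~\ref{L:Indep} adapts Amitsur's lemma on locally dependent operators~\cite{Ami}. Section~\ref{S:Weyl} refines arguments of~\cite{Weh}, whose central identity goes back to Julia Robinson~\cite{Rob}.

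\section{Second additions and central twists}\label{S:Twist}

This section reduces our problem to the preservation of lines.

\begin{definition}
A \emph{second addition} on a ring~$R$ is an operation~$\oplus$ such that $(R,\oplus,\cdot)$ is a ring. Its subtraction is written~$\ominus$.
\end{definition}

A multiplicative bijection $S\to R$ transports the addition of~$S$ to a second addition on~$R$. The two ring structures have the same~$0$, $1$, and centralizers. In particular, \emph{the center and all centralizers are closed under both additions}. Spans, dimensions, and tensor products refer to~$+$ unless we say otherwise.

In a division ring, $p^{-1}q$ commutes with $1\oplus p^{-1}q$. Hence
\begin{equation}\label{Eq:Veblen}
r=p\oplus q\quad\text{implies}\quad qp^{-1}r=rp^{-1}q\qquad(p\neq0).
\end{equation}

We use the fundamental theorem of projective geometry in the following form (Faure~\cite{Fau}). \emph{An injective map between the projective spaces of two vector spaces, which sends collinear points to collinear points and whose image is not contained in a line, is induced by a semilinear map.} The associated field homomorphism need not be surjective.

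\begin{proposition}\label{P:Twist}
Let $D$ be a noncommutative division ring with center~$K$ and a second addition~$\oplus$. Suppose that $1\oplus a\in K+Ka$ for all $a\in D$. Then there is a ring isomorphism $\varphi\colon(D,\oplus,\cdot)\to(D,+,\cdot)$ with $\varphi(x)\in K^\times x$ for all~$x$. The map $x\mapsto x\varphi(x)^{-1}$ is a homomorphism $D^\times\to K^\times$.
\end{proposition}

\begin{proof}
We have $a\oplus b\in Ka+Kb$ for all $a,b$, and $\dim_KD\geq4$. Apply the theorem above to the identity map of $D^\times/K^\times$. We get an additive map $\varphi\colon(D,\oplus)\to(D,+)$ with $\varphi(x)\in K^\times x$, which we scale so that $\varphi(1)=1$.

Fix $a\neq0$ and write $\varphi(ab)=c(b)\varphi(a)\varphi(b)$, with $c(b)\in K^\times$, for $b\neq0$. If $b$ and~$b'$ are linearly independent, additivity gives $c(b)=c(b\oplus b')=c(b')$. So~$c$ is constant, equal to $c(1)=1$, and~$\varphi$ is a ring embedding.

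Its image~$D'$ has center $K'=\varphi(K)\subseteq K$. The ring $D'\otimes_{K'}K$ is simple, so it embeds in~$D$. Every element of~$D$ is a scalar multiple of an element of~$D'$. Thus, for $x\in D'\setminus K'$ and $\lambda\in K$, the tensor $1\otimes1+x\otimes\lambda$ is pure, which forces $\lambda\in K'$. Hence $K'=K$ and $D'=D$. The last assertion is clear.
\end{proof}

\section{From an uncountable center to an infinitesimal}\label{S:Inf}

In this section and the next, $D$ is a noncommutative division ring of characteristic zero with a second addition~$\oplus$. We assume that its center~$K$ is uncountable, and that~$D$ is generated as a division ring by~$K$ and a fixed countable set. The goal of this section is Proposition~\ref{P:Inf}, which expands certain elements $1\oplus\mu b$ as series.

A \emph{model} is a countable elementary substructure of $(D,+,\oplus,\cdot)$ containing the fixed set. Every countable subset of~$D$ lies in a model. A model~$D_1$ is a division ring for both additions, with center $K_1=K\cap D_1$.

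For any field $F\supseteq K_1$, the ring $D_1\otimes_{K_1}F$ is simple and is a directed union of Noetherian rings. So whenever it maps to a division ring, it is an Ore domain. In particular, for $K_1\subseteq F\subseteq K$, the fractions of elements of $D_1F\cong D_1\otimes_{K_1}F$ form a division subring $D_1(F)$ of~$D$, and $D_1(K)=D$.

For a ring~$B$, let $\Hahn{B}$ be the ring of Hahn series $\sum_{\beta\in\RR}b_\beta t^\beta$ with well-ordered support, where~$t$ is central. It is a division ring if~$B$ is. Dots will stand for terms of higher order. Given a model~$D_1$, we let~$\kappa$ be an algebraic closure of~$K_1$ and put $A=D_1\otimes_{K_1}\kappa$. The centralizer of~$D_1$ in~$A$ is~$\kappa$.

\begin{lemma}\label{L:Extend}
Let $D_1$ be a model, and let $K_1\subseteq K'\subseteq K_2\subseteq K$ be fields with~$K_2$ countable. Every $K_1$-embedding $K'\to\Hahn{K_1}$ extends to a ring embedding $D_1(K_2)\to\Hahn{A}$ that is the identity on~$D_1$.
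\end{lemma}

\begin{proof}
The field $\Hahn{K_1}$ is henselian, with divisible value group and residue characteristic zero. So the union of the fields $\Hahn{F}$, for $F\subseteq\kappa$ finite over~$K_1$, is algebraically closed. It is also uncountable, so the embedding extends from~$K'$ to~$K_2$ with values in that union. This gives a homomorphism $D_1\otimes_{K_1}K_2\to\Hahn{A}$. It remains to show that every nonzero element~$P$ becomes invertible.

Choose a finitely generated extension $L\subseteq K_2$ of~$K_1$ with $P\in D_1\otimes L$, and a finite extension~$F$ such that~$L$ maps into $\Hahn{F}$. The ring $B=D_1\otimes_{K_1}\Hahn{F}$ is free over the domain $D_1\otimes L$, so left multiplication by~$P$ is injective on~$B$.

On the other hand $B=R\otimes_{K_1}F$, where $R=D_1\otimes_{K_1}\Hahn{K_1}$ is an Ore subdomain of $\Hahn{D_1}$. An injective endomorphism of a free $R$-module of finite rank becomes bijective over the fraction ring~$Q$ of~$R$. Hence~$P$ is invertible in $Q\otimes_{K_1}F\subseteq\Hahn{A}$.
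\end{proof}

\begin{proposition}\label{P:Inf}
There are a model~$D_1$, a noncentral element $a_0\in D_1$, and a scalar $\mu\in K\setminus K_1$ with the following property. The elements
\[
x(b)=1\oplus\mu b\qquad(b\in D_1)
\]
lie, together with~$D_1$, in a division subring of $(D,+,\cdot)$ that embeds over~$D_1$ in $\Hahn{A}$, in such a way that $x(a_0)=1+\cdots$.
\end{proposition}

\begin{proof}
Fix a model~$D_0$ and a noncentral $a\in D_0$. For each $\lambda\in K$ we can write
\[
\lambda\oplus a=P(\xi_\lambda)Q(\xi_\lambda)^{-1},
\]
with $P,Q\in D_0[T_1,\dots,T_N]$ and $\xi_\lambda\in K^N$. There are only countably many triples $(N,P,Q)$, so one of them serves for uncountably many~$\lambda$. The corresponding points~$\xi_\lambda$ are distinct; let~$\Sigma$ be the set of them.

Let~$V$ be minimal among the Zariski closed subsets of~$K^N$ containing uncountably many points of~$\Sigma$. Then~$V$ is irreducible, and each proper closed subset of~$V$ contains only countably many points of~$\Sigma$. Choose a smooth point $\xi=\xi_\lambda$ of~$V$ in~$\Sigma$. Let $D_1\supseteq D_0$ be a model containing~$\lambda$, the coordinates of~$\xi$, and the coefficients of a finite generating set of the ideal of~$V$. Since~$K_1$ is countable, there is $\xi'=\xi_{\lambda'}\in V\cap\Sigma$ such that every polynomial over~$K_1$ vanishing at~$\xi'$ vanishes on~$V$. As~$V$ is infinite, $\lambda'\neq\lambda$. Put
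\[
\mu=\lambda'\ominus\lambda,\qquad a_0=(\lambda\oplus a)^{-1},
\quad\text{so that}\quad x(a_0)=(\lambda'\oplus a)(\lambda\oplus a)^{-1}.
\]

The ring $K_1[\xi']$ is the coordinate ring of~$V$ over~$K_1$. It embeds in its completion $K_1[[s_1,\dots,s_d]]$ at the smooth rational point~$\xi$. Send~$s_i$ to~$t^{\beta_i}$, where the~$\beta_i$ are positive and linearly independent over~$\QQ$. This embeds $K_1(\xi')$ in $\Hahn{K_1}$, with $\xi'\mapsto\xi+{}$terms of positive order.

Choose a countable field $K_2\supseteq K_1(\xi')$ in~$K$ such that $D_1(K_2)$ contains every~$x(b)$, and apply Lemma~\ref{L:Extend}. Since $P(\xi)$ and $Q(\xi)$ are invertible in~$D_1$, we get $\lambda'\oplus a=(\lambda\oplus a)+\cdots$, that is, $x(a_0)=1+\cdots$. Finally, if~$\mu$ were in~$K_1$, then $x(a_0)$ would be in~$D_1$ and so equal to~$1$, contradicting $\mu\neq0$.
\end{proof}

\section{From an infinitesimal to a differential}\label{S:Diff}

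We now show that a single infinitesimal suffices to differentiate the identity map from one addition to the other. Write $X^g=g^{-1}Xg$. Observe that $X^g-X$ depends only on the class of~$X$ modulo the center.

\begin{definition}\label{D:Diff}
Let~$B$ be a division ring with center~$C$ and a second addition~$\oplus$. A \emph{differential} on~$B$ is a nonzero map~$\theta$ from~$B$ to the vector space $(B,+)/C$ such that, for all $a,b\in B$:
\begin{enumerate}[\upshape(D1)]
\item $\theta(a\oplus b)=\theta(a)+\theta(b)$;
\item $\theta(b^g)=\theta(b)^g$ for all $g\in B^\times$;
\item $\theta(gb)^g-\theta(gb)=\theta(g'b)^{g'}-\theta(g'b)$ holds in~$B$, for all noncentral~$g$, where $g'=1\oplus g$.
\end{enumerate}
\end{definition}

When $\oplus$ is~$+$, the quotient map is a differential, and both sides of~(D3) are $bg-gb$.

\begin{proposition}\label{P:Diff}
The model~$D_1$ of Proposition~\textup{\ref{P:Inf}} has a differential.
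\end{proposition}

\begin{proof}
We regard the elements $x(b)$ as series. They are invertible, because $\mu\notin K_1$. They satisfy $x(b^g)=x(b)^g$ for $g\in D_1^\times$.

Since $x(a_0)$ does not commute with all of~$D_1$, one of its coefficients lies outside~$\kappa$. Let $\gamma>0$ be the least exponent at which this happens. Factoring out the part of order less than~$\gamma$, we obtain an expression, for $b=a_0$, of the form
\begin{equation}\label{Eq:Exp}
x(b)=z\,(1+t^\gamma X+\cdots),\qquad z\in\Hahn{\kappa}^\times,\quad X\in A,
\end{equation}
with $X\notin\kappa$. By conjugation, every $D_1$-conjugate of~$a_0$ has such an expression.

\emph{Step 1: every $b\in D_1$ has an expression~\eqref{Eq:Exp}.}
Write $x(b)=t^\nu y$ with~$y$ of order~$0$. Let~$Y$ be a coefficient of~$y$ at an exponent less than~$\gamma$. It commutes with~$b$, because $x(b)$ does.

Let~$a$ be a conjugate of~$a_0$ in~$D_1$, and put $u=b\ominus a$. We claim that~$Y$ commutes with~$u$. We may assume $u\neq0$. From $x(b)=\mu u\oplus x(a)$ and~\eqref{Eq:Veblen} we get
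\[
x(a)\,u^{-1}\,x(b)=x(b)\,u^{-1}\,x(a).
\]
After cancelling the central factors, this says that $u^{-1}y$ and $yu^{-1}$ agree at all exponents less than~$\gamma$. The claim follows.

Expand~$Y$ along a $K_1$-basis of~$\kappa$. Its coordinates are elements of~$D_1$ that commute with~$b$ and~$u$, hence with $a=b\ominus u$. By the Cartan--Brauer--Hua theorem \cite[(13.17)]{Lam}, the conjugates of~$a_0$ generate the division ring~$D_1$. Thus $Y\in\kappa$. Factoring out the part of~$y$ of order less than~$\gamma$ now gives~\eqref{Eq:Exp}.

The coefficient~$X$ in~\eqref{Eq:Exp} is unique modulo~$\kappa$; call its class $\Theta(b)\in A/\kappa$. Then $\Theta(0)=0$, $\Theta(a_0)\neq0$, and~$\Theta$ satisfies~(D2).

\emph{Step 2: $\Theta$ satisfies \textup{(D1)} and \textup{(D3)}.}
Let $g\in D_1$ be noncentral and put $g'=1\oplus g$. For $b_1,b_2\in D_1$, define~$b_3$ by $g'b_3=b_1\oplus gb_2$. Then $g'x(b_3)=x(b_1)\oplus gx(b_2)$, so~\eqref{Eq:Veblen} gives
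\[
gx(b_2)\,x(b_1)^{-1}\,g'x(b_3)=g'x(b_3)\,x(b_1)^{-1}\,gx(b_2).
\]
Insert~\eqref{Eq:Exp}, with coefficients~$X_i$ for~$b_i$. Cancel the central factors, multiply on the left by $(gg')^{-1}$, and compare the coefficients of~$t^\gamma$. As~$g$ and~$g'$ commute, we find $(X_2-X_1)^{g'}+X_3=(X_3-X_1)^g+X_2$, that is,
\begin{equation}\label{Eq:Lin}
X_3^g-X_3=(X_1^g-X_1^{g'})+(X_2^{g'}-X_2).
\end{equation}
The case $b_1=0$, $b_2=g'b$, $b_3=gb$ is~(D3).

Next, $b_3=p\oplus q$, where $p=g'^{-1}b_1$ and $q=g'^{-1}gb_2$ range independently over~$D_1$. The right side of~\eqref{Eq:Lin} is a function of~$p$ plus a function of~$q$, each vanishing at~$0$. Hence $b\mapsto\Theta(b)^g-\Theta(b)$ is additive. So any representative of $\Theta(p\oplus q)-\Theta(p)-\Theta(q)$ commutes with~$g$. Since this holds for all~$g$, the representative lies in~$\kappa$, which proves~(D1).

Finally, $A/\kappa=(D_1/K_1)\otimes_{K_1}\kappa$. Apply a $K_1$-linear form on~$\kappa$ for which $\Theta(a_0)$ has nonzero image. This turns~$\Theta$ into a differential on~$D_1$.
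\end{proof}

\section{From a differential to addition}\label{S:Div}

The aim of this section is Theorem~\ref{T:Div}. Up to and including Proposition~\ref{P:Sign}, $D$ denotes any division ring of characteristic zero, infinite-dimensional over its center~$K$, with a second addition~$\oplus$ and a differential~$\theta$. By~(D1), the ring $(D,\oplus,\cdot)$ also has characteristic zero. We write $[a,b]=ab-ba$ and $[a,b]_\oplus=ab\ominus ba$.

A tensor $\tau=\sum_ia_i\otimes b_i\in D\otimes_KD$ acts on~$D$ by $\tau(X)=\sum_ia_iXb_i$.

\begin{lemma}\label{L:Faith}
Let $m\in D\setminus K$. If $\tau(m')\in K$ for every conjugate~$m'$ of~$m$, then $\tau=0$.
\end{lemma}

\begin{proof}
Fix $y,z\in D$ and a conjugate~$m'$. The element
\[
\bigl[\tau\bigl((1+sy)m'(1+sy)^{-1}\bigr),z\bigr]
\]
of the rational function ring $D(s)$ vanishes at all but finitely many $s\in K$. A nonzero polynomial over~$D$ has only finitely many central roots, so this element is zero. The coefficient of~$s$ in its power series expansion shows that $\tau([y,m'])$ commutes with~$z$. Hence the set
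\[
M=\{c\in D\mid\tau([y,c])\in K\text{ for all }y\in D\}
\]
contains every conjugate of~$m$. It is a division subring, because
\[
[y,cc']=[yc,c']+[c'y,c]\quad\text{and}\quad[y,c^{-1}]=-[c^{-1}yc^{-1},c].
\]
By Cartan--Brauer--Hua, $M=D$. So~$D$ satisfies the generalized polynomial identity $[\tau([x,y]),z]=0$. The terms with variables in the order $x,y,z$ sum to $\sum_ia_ixyb_iz$, so the identity is nontrivial if $\tau\neq0$. But a division ring with a nontrivial generalized polynomial identity is finite-dimensional over its center (Amitsur~\cite{Ami}).
\end{proof}

By~(D2), the lemma applies to any tensor that sends all representatives of all values of~$\theta$ into~$K$.

\begin{definition}
A noncentral $g\in D$ has \emph{type}~$1$ if $1\oplus g\in K+Kg$, and \emph{type}~$-1$ if $(1\oplus g)^{-1}\in K+Kg^{-1}$.
\end{definition}

\begin{lemma}\label{L:Type}
Every noncentral $g\in D$ has at least one type.
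\end{lemma}

\begin{proof}
Put $a_1=1$, $a_2=g$, $a_3=g\oplus1$, $a_4=g\ominus1$. These elements commute, and no quotient of two of them is central. Put $u_{ij}=a_ia_j$.

Let~$l$ and~$r$ be left and right multiplication by~$g$, viewed as commuting endomorphisms of $(D,\oplus)$. The operators $b\mapsto b^{a_i}$ are $1$, $r/l$, $(r+1)/(l+1)$, and $(r-1)/(l-1)$. They form a harmonic quadruple:
\[
2\Bigl(\frac rl+\frac{r^2-1}{l^2-1}\Bigr)
=\Bigl(1+\frac rl\Bigr)\Bigl(\frac{r+1}{l+1}+\frac{r-1}{l-1}\Bigr).
\]
Indeed, both sides equal $2(l+r)(lr-1)/(l(l^2-1))$. Apply this identity to an element~$b$, then apply~$\theta$. By~(D1) and~(D2), every value~$X$ of~$\theta$ satisfies
\[
2(X^{u_{12}}+X^{u_{34}})=X^{u_{13}}+X^{u_{14}}+X^{u_{23}}+X^{u_{24}}\quad\text{in }D/K.
\]
By Lemma~\ref{L:Faith}, the same linear relation holds between the six tensors $u_{ij}^{-1}\otimes u_{ij}$. Multiply their first factors by $a_1a_2a_3a_4$, which replaces $u_{ij}^{-1}$ by the product with the complementary indices. Now pass to the symmetric algebra of the $K$-vector space~$D$, whose product we denote by~$*$. After division by~$2$ we get
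\[
2\,u_{12}*u_{34}=u_{13}*u_{24}+u_{14}*u_{23}.
\]
The four linear factors on the right are nonzero modulo~$u_{12}$. By unique factorization in the symmetric algebra of $D/Ku_{12}$, one of the following holds.
\begin{itemize}
\item
$u_{13}\in Ku_{14}+Ku_{12}$ and $u_{24}\in Ku_{23}+Ku_{12}$. Then $a_3\in Ka_4+Ka_2$ and $a_4\in Ka_3+Ka_1$. So all four~$a_i$ lie in the plane $Ka_3+Ka_4$, which is $K+Kg$, and~$g$ has type~$1$.
\item
$u_{13}\in Ku_{23}+Ku_{12}$. Dividing by $a_1a_2a_3$ shows that $1$, $g^{-1}$, $a_3^{-1}$ are linearly dependent, so~$g$ has type~$-1$.\qedhere
\end{itemize}
\end{proof}

Let~$g$ have type $\eps\in\{1,-1\}$. Since $1\oplus g\notin K\cup Kg$, there is $h\in K^\times g^{\eps}$ such that $(1\oplus g)^{\eps}\in K^\times(1+h)$.

\begin{lemma}\label{L:Lie}
With this notation, the following equations hold in $D/K$ for all $b\in D$:
\[
\theta([b,g]_\oplus)=[\theta(b),\eps h],\qquad
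\theta([b,g^2]_\oplus)=[\theta(b),\eps h^2].
\]
\end{lemma}

\begin{proof}
Let~$X$ and~$Y$ represent $\theta(gb)$ and $\theta(b)$. Then $X+Y$ represents $\theta((1\oplus g)b)$, and~$X^g$ represents $\theta(bg)$.

If $\eps=1$, then~(D3) reads $h^{-1}[X,h]=(1+h)^{-1}[X+Y,h]$, whence $[X,h]=h[Y,h]$. If $\eps=-1$, it reads $[X,h]h^{-1}=[X+Y,h](1+h)^{-1}$, whence $[X,h]=[Y,h]h$. In both cases it follows that
\[
X^g-X=\eps[Y,h]\quad\text{and}\quad[X+X^g,h]=h[Y,h]+[Y,h]h=[Y,h^2].
\]
The first of these is the first equation of the lemma. Apply that equation with $gb\oplus bg$ in place of~$b$. Since $[gb\oplus bg,g]_\oplus=[b,g^2]_\oplus$, we obtain the second.
\end{proof}

\begin{proposition}\label{P:Sign}
There is $\eps\in\{1,-1\}$ such that all noncentral elements of~$D$ have type~$\eps$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:Type} and~\ref{L:Lie}, for each $g\in D$ there is $\psi(g)\in D$ such that
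\[
\theta([b,g]_\oplus)=[\theta(b),\psi(g)]\quad\text{in }D/K,\text{ for all }b;
\]
for central~$g$ take~$0$. By Lemma~\ref{L:Faith}, $\psi(g)$ is unique modulo~$K$. We choose it in a fixed linear complement of~$K$. Then $\psi\colon(D,\oplus)\to(D,+)$ is additive. If~$g$ has type~$\eps$, then $\psi(g)\equiv\eps h$ and $\psi(g^2)\equiv\eps h^2$ modulo~$K$. Therefore the element
\[
q_\eps(g)=1\wedge\psi(g)\wedge\bigl(\psi(g^2)-\eps\psi(g)^2\bigr)\ \in\ \textstyle\bigwedge_K^3D
\]
vanishes whenever~$g$ has type~$\eps$ or is central.

Suppose that $q_1(a)\neq0$ and $q_{-1}(c)\neq0$. For a positive integer~$n$, let $g_n=a\oplus c\oplus\cdots\oplus c$, with~$n$ copies of~$c$. Then $q_\eps(g_n)$ is a polynomial in~$n$ of degree at most~$3$. Its constant term is $q_\eps(a)$, and its cubic coefficient is $q_\eps(c)$. Both polynomials are thus nonzero, yet one of them vanishes at each~$n$, which is impossible. So~$q_\eps$ vanishes identically for some~$\eps$.

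Now let~$g$ have type~$-\eps$. Then $q_1(g)=q_{-1}(g)=0$, so $1\wedge h\wedge h^2=0$ and~$g$ is quadratic over~$K$. In this case $K+Kg=K+Kg^{-1}$ is a field containing $1\oplus g$, so~$g$ has type~$\eps$ as well.
\end{proof}

\begin{theorem}\label{T:Div}
Let~$D$ be a division ring of characteristic zero with uncountable center~$K$. Assume that~$D$ is infinite-dimensional over~$K$, and is generated as a division ring by~$K$ and countably many elements. Let~$E$ be a division ring and let $f\colon E^\times\to D^\times$ be a group isomorphism. Then there is a homomorphism $\chi\colon E^\times\to K^\times$ such that one of the following holds:
\begin{enumerate}[\upshape(i)]
\item $f(x)=\chi(x)\varphi(x)$ for all $x\in E^\times$, where $\varphi\colon E\to D$ is a ring isomorphism;
\item $f(x)=\chi(x)\varphi(x)^{-1}$ for all $x\in E^\times$, where $\varphi\colon E\to D$ is a ring anti-isomorphism.
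\end{enumerate}
In particular, the group~$D^\times$ determines~$D$, among all division rings, up to isomorphism or anti-isomorphism.
\end{theorem}

\begin{proof}
Put $f(0)=0$ and transport the addition of~$E$ to a second addition on~$D$. By Proposition~\ref{P:Diff}, some model~$D_1$ has a differential. Being an elementary substructure, $D_1$ is infinite-dimensional over its center, so Proposition~\ref{P:Sign} applies to it. The conclusion of that proposition is a first-order sentence, so it holds in~$D$ too.

If $\eps=1$, then Proposition~\ref{P:Twist} gives~(i). If $\eps=-1$, consider the isomorphism $x\mapsto f(x)^{-1}$ from~$E^\times$ onto $(D^{\op})^\times$. The second addition that it defines on~$D^{\op}$ satisfies the hypothesis of Proposition~\ref{P:Twist}, and we get~(ii).
\end{proof}

Every noncommutative division ring with center~$\CC$ is infinite-dimensional. So the theorem applies to all the finitely generated ones, including the Weyl skew fields and the noncommutative free skew fields of finite rank. It also has a consequence for rings with few units.

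\begin{corollary}\label{C:Ore}
Let~$R$ be a countably generated algebra over an uncountable field of characteristic zero. Assume that~$R$ is a left Ore domain satisfying no polynomial identity. If a ring~$S$ has the same multiplicative monoid as~$R$ up to isomorphism, then~$S$ is a left Ore domain, and the division rings of fractions of~$R$ and~$S$ are isomorphic or anti-isomorphic.
\end{corollary}

\begin{proof}
Being a left Ore domain is a property of the multiplicative monoid. The multiplicative group of the fraction ring is the group of fractions of the monoid of nonzero elements. Apply Theorem~\ref{T:Div} to the fraction ring of~$R$.
\end{proof}

\section{Simple Noetherian domains}\label{S:Simple}

When there are nonzero nonunits, divisibility provides a different route to the lines, valid over any center. In this section~$R$ is a simple left Noetherian domain that is not a division ring. Its center~$K$ is a field.

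\begin{lemma}\label{L:Module}
There are $e\in R$, a nonzero submodule~$V$ of $R/Re$, a division ring~$\Delta$, and an $(R,\Delta)$-bimodule $W\supseteq V$ such that:
\begin{enumerate}[\upshape(1)]
\item every finite-dimensional $\Delta$-subspace of~$W$ is annihilated by a nonzero element of~$R$;
\item if $v_1,v_2,v_3\in V$ and $v_3\notin v_1\Delta+v_2\Delta$, then some $p\in R$ satisfies $pv_1=pv_2=0$ and $pv_3\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$e$ be a nonzero nonunit. The nonzero Noetherian module $R/Re$ has a critical submodule~$V$, in the sense of Krull dimension \cite[\S6.2]{McRo}. Thus~$V$ is uniform, and every nonzero homomorphism from a submodule of~$V$ to~$V$ is injective.

Let~$I$ be the injective hull of~$V$, and let its endomorphism ring~$H$ act on the right. The ring~$H$ is local, and its radical~$J$ consists of the non-injective endomorphisms. For $h\in J$, the restriction of~$h$ to $\{v\in V\mid vh\in V\}$ is not injective, hence is zero. So $Vh\cap V=0$, and therefore $Vh=0$. It follows that $W=VH$ is a vector space over $\Delta=H/J$.

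By the Ore condition, finitely many elements of $R/Re$ have a common nonzero annihilator. This gives~(1). If no~$p$ as in~(2) exists, then $p(v_1,v_2)\mapsto pv_3$ is a well-defined homomorphism. It extends to $I^2\to I$, so $v_3\in v_1H+v_2H$.
\end{proof}

\begin{lemma}\label{L:Indep}
Let $a_1,\dots,a_n\in R$ be linearly independent over~$K$, and let~$U$ be a finite-dimensional subspace of~$W$. Then there is $v\in V$ such that $a_1v,\dots,a_nv$ are $\Delta$-independent modulo~$U$.
\end{lemma}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial. Suppose that the statement fails for $a_1,\dots,a_n$ and~$U$. Call $v\in V$ \emph{good} if the~$a_iv$, for $i<n$, are independent modulo~$U$. For good~$v$ there are unique $\alpha_i(v)\in\Delta$ with
\begin{equation}\label{Eq:Dep}
a_nv\equiv\sum_{i<n}a_iv\,\alpha_i(v)\pmod U.
\end{equation}
Given $v,v'\in V$, the induction hypothesis provides~$w$ such that the~$a_iw$, for $i<n$, are independent modulo the span of~$U$ and all the~$a_iv$ and~$a_iv'$. Then~$w$, $v+w$, and $v'+w$ are good. If~$v$ and~$v'$ are good as well, comparing instances of~\eqref{Eq:Dep} gives $\alpha_i(v)=\alpha_i(w)=\alpha_i(v')$. So the~$\alpha_i$ are constant. As every element of~$V$ is a difference of two good ones, \eqref{Eq:Dep} holds for all $v\in V$.

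Choose $p\neq0$ with $pU=0$. Then $pa_nv=\sum_{i<n}pa_iv\alpha_i$ for all $v\in V$. The~$pa_i$ are independent over~$K$. Apply the density theorem to the simple bimodule~$R$: there are $r_j,s_j\in R$ such that $\sum_jr_jpa_is_j$ is~$1$ for $i=n$ and~$0$ for $i<n$. Replace~$v$ by~$s_jv$, multiply by~$r_j$, and sum over~$j$. We get $v=0$ for all $v\in V$, a contradiction.
\end{proof}

\begin{proposition}\label{P:Formula}
For $a,b,c\in R$, the relation $c\in Ka+Kb$ is equivalent to
\begin{equation}\label{Eq:Formula}
(\forall p,q,e\in R)\bigl((paq\in Re\ \&\ pbq\in Re)\Rightarrow pcq\in Re\bigr).
\end{equation}
In particular, it is first-order definable in $(R,\cdot)$.
\end{proposition}

\begin{proof}
One implication is clear. Suppose that $c\notin Ka+Kb$. Both conditions depend on~$a$ and~$b$ only through their span, so we may assume that the nonzero terms of $(a,b)$ are independent. Lemma~\ref{L:Indep} gives $v=q+Re\in V$ with $cv\notin av\Delta+bv\Delta$. Now Lemma~\ref{L:Module}(2) gives~$p$ violating~\eqref{Eq:Formula}.
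\end{proof}

\begin{theorem}\label{T:Simple}
Let~$R$ be a simple left Noetherian domain, with center~$K$, that is not a division ring. Let~$S$ be a ring and let $f\colon S\to R$ be a multiplicative bijection. Then there are a ring isomorphism $\varphi\colon S\to R$ and a multiplicative map $\chi\colon S\setminus\{0\}\to K^\times$ such that $f(x)=\chi(x)\varphi(x)$ for all $x\neq0$.
\end{theorem}

\begin{proof}
Let~$\oplus$ be the second addition on~$R$ defined by~$f$. Each~$Re$ is a left ideal for both additions, so $c=a\oplus b$ satisfies~\eqref{Eq:Formula}. Hence $a\oplus b\in Ka+Kb$ for all $a,b\in R$.

As in Corollary~\ref{C:Ore}, $\oplus$ extends to the division ring of fractions~$Q$ of~$R$. Since~$R$ is simple, the center of~$Q$ is~$K$. Taking common left denominators shows that $a\oplus b\in Ka+Kb$ throughout~$Q$. The isomorphism given by Proposition~\ref{P:Twist} multiplies each element by a member of~$K^\times$, so it maps~$R$ onto~$R$.
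\end{proof}

Thus the Weyl algebras over any field of characteristic zero are determined, among all rings, by their multiplicative monoids. If $K=\FF_2$, the character disappears too.

\begin{example}\label{Ex:UA}
Let~$\sigma$ be the Frobenius automorphism of $\overline{\FF}_2$. The skew Laurent polynomial ring $R=\overline{\FF}_2[t,t^{-1};\sigma]$ is a simple principal ideal domain with center~$\FF_2$. By Theorem~\ref{T:Simple}, \emph{$R$ is an infinite domain with only one addition compatible with its multiplication}. That addition is first-order definable in $(R,\cdot)$: for distinct nonzero~$a$ and~$b$, the sum is the only $c\notin\{0,a,b\}$ satisfying~\eqref{Eq:Formula}.
\end{example}

\section{Restoring the successor: Weyl algebras}\label{S:Weyl}

With the successor available, bijectivity is no longer needed. Following~\cite{Weh}, a \emph{brachymorphism} is a multiplicative map $f\colon R\to S$ between rings such that $f(1+x)=1+f(x)$ for all~$x$. Put
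\[
\delta(x,y)=f(x+y)-f(x)-f(y).
\]
An element~$x$ is \emph{addable} if $\delta(x,y)=0$ for all~$y$ and all~$f$. A ring is addable if all its elements are. We recall that $f(-x)=-f(x)$, and that the addable elements form an additive subgroup containing~$1$ \cite[Lemma~4.1, Proposition~4.2]{Weh}. Wehrung proves that the first Weyl algebra is addable in positive characteristic, and asks about characteristic zero \cite[Theorem~9.2 and the comments following it]{Weh}.

\begin{lemma}\label{L:Ore}
If $yr\in xR$, then $\delta(x,y)f(r)=0$.
\end{lemma}

\begin{proof}
Applying~$f$ to $(1+p)(1+q)=1+p+q+pq$ gives $\delta(p,q)=-\delta(p+q,pq)$. Put $z=x+y$ and write $zr=xs$. Since $\delta(x,y)=-\delta(z,-y)$, we get
\[
\delta(x,y)f(r)=-\delta(zr,-yr)=\delta(xr,-xsyr)=f(x)\,\delta(1,-sy)\,f(r)=0.\qedhere
\]
\end{proof}

Call $a\in R$ \emph{locally ad-nilpotent} if every element of~$R$ is annihilated by some power of $b\mapsto[b,a]$. In that case, for every~$b$, we have $ba^n\in aR$ and $b(1+a)^n\in(1+a)R$ for large~$n$.

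\begin{theorem}\label{T:Weyl}
Every ring generated by locally ad-nilpotent elements is addable. In particular, all Weyl algebras over all commutative rings are addable.
\end{theorem}

\begin{proof}
It suffices to show, by induction on~$m$, that each product $w=a_1\cdots a_m$ of locally ad-nilpotent elements is addable. Fix~$f$ and~$b$, and put $d=\delta(w,b)$. For $e\in\{0,1\}^m$, the element $w_e=(a_1+e_1)\cdots(a_m+e_m)$ differs from~$w$ by a sum of shorter products. These are addable, so $\delta(w_e,b)=d$.

Choose $n_1,\dots,n_m$ successively so that
\[
b\,(a_1+e_1)^{n_1}\cdots(a_m+e_m)^{n_m}\in w_eR\quad\text{for all }e.
\]
By Lemma~\ref{L:Ore}, $d\,(f(a_1)+e_1)^{n_1}\cdots(f(a_m)+e_m)^{n_m}=0$ for all~$e$. Since~$T^n$ and $(T+1)^n$ generate the unit ideal of $\ZZ[T]$, we can remove these factors one at a time, starting from the right. Hence $d=0$.

The scalars and the standard generators of a Weyl algebra are locally ad-nilpotent, which gives the last assertion.
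\end{proof}

\section{Open problems}

In the proof of Theorem~\ref{T:Div}, the two cardinality assumptions serve only to produce a differential. We have not been able to remove them, nor to treat positive characteristic.

\begin{problem}
Does Theorem~\ref{T:Div} hold for every division ring of infinite dimension over its center? Does it hold for the first Weyl skew field over~$\QQ$?
\end{problem}

Theorem~\ref{T:Simple} needs bijectivity, while Theorem~\ref{T:Weyl} needs special generators.

\begin{problem}
Is every simple Noetherian domain addable?
\end{problem}

\end{document}
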